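\documentclass[aps,prd,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\mphi{m_{\phi}}
\def\Mp{M_{p}}

\begin{document}

\title{A note on adiabatic conversion and the moduli-induced gravitino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy moduli overproduce gravitinos when they decay. Tachyonic
resonance through a trilinear coupling has been proposed as a cure for
$\mphi>10^8$--$10^9$ GeV. We show that a trilinear coupling is far more
effective if one of the two light fields in it has a temporary
Planckian expectation value and the other has a large Hubble-induced
mass. The modulus condensate is then converted into a light field. We
solve the linear two-field problem exactly in the expanding universe,
for any mixing, and find an exponentially small surviving fraction.
Estimates of the remaining sources of moduli lower the bound to about
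$10^5$ GeV for light fields of mass $100$ GeV. We also derive a
nonperturbative lower bound on the gravitino yield, which shows that
tachyonic resonance into a field with a Higgs-like self-coupling does
not suffice.
\end{abstract}

\maketitle

\section{Introduction}

String and supergravity models usually contain moduli, scalar fields
whose interactions are suppressed by $\Mp=2.4\times10^{18}$ GeV.
Inflation leaves a modulus $\phi$ at a distance of order $\Mp$ from its
vacuum. Its oscillations come to dominate the universe, and its late
decay endangers Big Bang Nucleosynthesis (BBN)~\cite{moduli}.

A modulus heavier than about $10^5$ GeV decays before BBN, but it
leaves gravitinos behind. The width for decay into a gravitino pair is
\beq
\Gamma_{3/2}=\frac{\kappa^2}{288\pi}\frac{\mphi^3}{\Mp^2}\,,
\label{width}
\eeq
with $\kappa\gtrsim1$~\cite{EHT,NY} unless the hidden sector is
special~\cite{DKMS}. For a weak-scale gravitino, BBN limits the yield
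$Y_{3/2}$, the number of gravitinos per unit entropy, to~\cite{KKM}
\beq
m_{3/2}Y_{3/2}<10^{-14}\mbox{--}10^{-11}\ \mbox{GeV}\,.
\label{BBN}
\eeq
The decay of a dominant modulus exceeds this by many orders of
magnitude. A recent Boltzmann analysis finds that an open and
unsuppressed gravitino channel requires $m_{3/2}\gtrsim70$
TeV~\cite{BBD}.

Shuhmaher~\cite{Sh}, building on~\cite{SB}, proposed to remove the
condensate early, by tachyonic resonance through a trilinear coupling
to the Higgs field. Neglecting the expansion and the Higgs
self-coupling, that paper found~(\ref{BBN}) to be satisfied for
$\mphi>10^8$--$10^9$ GeV. Later studies found the depletion to be much
less complete~\cite{Giblin,Amin}. Even with a very large trilinear
coupling, a tiny self-coupling and rapidly decaying daughters, lattice
simulations leave about $10^{-4}$ of the energy in the oscillating
field~\cite{spillway}. Thermal damping is also too slow~\cite{Bodeker}.

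One can instead dilute the modulus by thermal inflation~\cite{LS}, or
keep it from oscillating. Linde~\cite{Linde} showed that a
Hubble-induced modulus mass $CH$ with $C\gg1$ suppresses the
oscillations exponentially. This is the work closest to ours.
Nakayama, Takahashi and Yanagida~\cite{NTY} pointed out two
limitations. The enhanced operator has a cutoff $\Mp/C$, so it does not
reliably describe a Planckian displacement. Also, oscillations are
excited at the end of inflation (see also~\cite{HHN}), and the
mechanism does not remove them.

Here we give the large Hubble mass to an ordinary matter field, and let
the trilinear coupling mix that field with the modulus for a limited
time. The modulus starts to oscillate as usual, and its quanta are then
transferred to the matter field at a level crossing. Conversion at a
level crossing is well known for axions~\cite{axions}, and it has been
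suggested as a way to turn one modulus into a more strongly coupled
one~\cite{conv}. To our knowledge, the use of a temporary strong
mixing, the exact survival factor~(\ref{exact}) and the yield
bound~(\ref{nogo}) are new. We find that the allowed range extends down
to $\mphi\sim10^5$ GeV.

\section{Basic Idea}

We take two light singlets $X$ and $\chi$, both odd under a $Z_2$
symmetry. They decay into visible particles through small Yukawa
couplings $y\lesssim10^{-6}$, as right-handed sneutrinos do. All fields
are real and canonical, and the potential is
\beq
V=\frac{\mphi^2}{2}\Big(\phi+\frac{\alpha X\chi}{\Mp}\Big)^2
+\frac{m_X^2}{2}X^2+\frac{m_\chi^2}{2}\chi^2 ,
\label{V}
\eeq
with $m_\chi\sim m_X\ll\mphi$. The cross term is the trilinear coupling
of~\cite{Sh}, with $X\chi$ in place of $H_uH_d$. The potential is
nonnegative, and in the vacuum $X=\chi=0$ there is no mixing.

We work in the era of inflaton oscillations, $H=2/(3t)$, which belongs
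to the supercooled case of~\cite{Sh}. The inflaton energy adds the
terms~\cite{DRT}
\begin{align}
V_H={}&\tfrac12c^2H^2(\phi-\phi_1)^2+\tfrac12C^2H^2(\chi-\chi_1)^2
\nonumber\\
&+H^2\Mp^2f(X/\Mp)\,.
\label{VH}
\end{align}
The modulus terms are generic, $c\lesssim1$ and $\phi_1\sim\Mp$. We
make two assumptions about the light fields. First, $f$ has a minimum
at $X\sim\Mp$, as for an Affleck--Dine field, so that $X$ rests there
until $H\sim m_X$. Second, the coupling of $\chi^2$ to the inflaton is
enhanced, $C\gg1$. A term linear in $\chi$ is allowed only together
with $X$. We allow it to be as large as $\alpha H^2X\chi$, which gives
\beq
|\chi_1|\lesssim\alpha X/C^2\,.
\label{chi1}
\eeq

While $X$ is at rest, $\phi$ and $\chi$ mix with the constant strength
\beq
\theta\equiv\alpha X/\Mp\,.
\eeq
Neglecting $c$ and $m_\chi$, the squared mass matrix has trace
$(1+\theta^2)\mphi^2+C^2H^2$ and determinant $\mphi^2C^2H^2$. The two
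frequencies therefore obey
\beq
(\omega_+\mp\omega_-)^2=\theta^2\mphi^2+(\mphi\mp CH)^2\,.
\label{freq}
\eeq
At early times the heavy mode is $\chi$, which is not excited, and the
light mode is the oscillating modulus. The modes exchange their
character at
\beq
H_\times=\sqrt{1+\theta^2}\,\mphi/C\,.
\eeq
Afterwards the heavy mode is $\phi+\theta\chi$, which becomes the
modulus when $X$ returns to the origin. If the exchange is adiabatic,
the modulus inherits the empty state of $\chi$. Unlike a parametric
resonance, this process is linear, so it does not stop when the
amplitude becomes small.

We will need $\theta\gg1$, where the Landau--Zener approximation does
not apply. However, for constant $X$ and $m_\chi\ll CH$ the equations
of motion can be solved exactly. Let $z=\mphi t$ and
\beq
u=z\phi\,,\quad v=z\chi\,,\quad w=u+\theta v\,.
\eeq
With $\nu_\phi=2c/3$ and $\nu_\chi=2C/3$, the equations, Hubble
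friction included, become
\begin{align}
u''+\frac{\nu_\phi^2}{z^2}(u-\phi_1z)+w&=0\,,\nonumber\\
v''+\frac{\nu_\chi^2}{z^2}(v-\chi_1z)+\theta w&=0\,.
\label{eom}
\end{align}
We expand $u=\sum_{k\geq0}u_kz^{s+2k}$, and likewise $v$ and $w$. The
solution which starts at the minimum of $V_H$ has $s=1$, $u_0=\phi_1$
and $v_0=\chi_1$. To it one may add four solutions of the homogeneous
equations. Two have $s(s-1)+\nu_\phi^2=0$ and $v_0=0$, and describe an
arbitrary initial displacement and velocity of the
modulus.\footnote{The degenerate case $\nu_\phi=1/2$ is obtained as a
limit.} The other two describe initial oscillations of $\chi$, which we
estimate in the next section.

For every $k\geq1$, with $Q=(s+2k)(s+2k-1)$, Eq.~(\ref{eom}) gives
\beq
u_k=-\frac{w_{k-1}}{Q+\nu_\phi^2}\,,\qquad
v_k=-\frac{\theta\,w_{k-1}}{Q+\nu_\chi^2}\,.
\eeq
The recursion thus closes on $w$ alone:
\begin{align}
\frac{w_k}{w_{k-1}}&=-\frac{(1+\theta^2)(Q+\tilde\nu^2)}
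{(Q+\nu_\phi^2)(Q+\nu_\chi^2)}\,,\\
\tilde\nu^2&\equiv\frac{\nu_\chi^2+\theta^2\nu_\phi^2}{1+\theta^2}\,.
\end{align}
Each bracket factorizes as $Q+\nu^2=4(a_++k-1)(a_-+k-1)$, where
\beq
a_\pm(\nu)=\frac s2+\frac34\pm\frac i2\sqrt{\nu^2-\frac14}\,.
\eeq
Hence, with $x=\sqrt{1+\theta^2}\,z$,
\beq
w=w_0z^s\,{}_3F_4\!\left(
\begin{matrix}1,\ a_\pm(\tilde\nu)\\
a_\pm(\nu_\phi),\ a_\pm(\nu_\chi)\end{matrix};-\frac{x^2}{4}\right).
\label{sol}
\eeq

We now use the known large-$x$ expansion of
${}_3F_4(a_j;b_j;-x^2/4)$~\cite{DLMF}. It consists of power series
beginning with $x^{-2a_j}$ and of the oscillating term
\beq
\frac{\prod_j\Gamma(b_j)}{\sqrt\pi\prod_j\Gamma(a_j)}
\Big(\frac x2\Big)^{\gamma}
\Big[\cos\Big(x+\frac{\pi\gamma}2\Big)+O(x^{-1})\Big],
\eeq
where $\gamma=\sum a_j-\sum b_j+1/2$. In our case $\gamma=-s$. For
$\tilde\nu>1/2$ the power series contribute terms of order $z^{s-2}$
and $z^{-3/2}$ to $w$, and these vanish at late times. Writing
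$G_s(\nu)=\Gamma(a_+)\Gamma(a_-)$, we are left with
\beq
w\to\frac{2^sw_0\,G_s(\nu_\phi)\,G_s(\nu_\chi)}
{\sqrt\pi\,(1+\theta^2)^{s/2}\,G_s(\tilde\nu)}
\cos\Big(x-\frac{\pi s}2\Big).
\eeq

The canonical heavy field is $w/(z\sqrt{1+\theta^2})$, and its mass is
$\sqrt{1+\theta^2}\,\mphi$. Its comoving particle number is therefore
proportional to the squared amplitude of $w$ divided by
$\sqrt{1+\theta^2}$. We divide this number by its value for $\theta=0$
and the same $w_0$ (up to a phase, if $s$ is complex). The surviving
fraction of moduli is
\beq
P=(1+\theta^2)^{-{\rm Re}\,s-1/2}
\left|\frac{G_s(\nu_\chi)}{G_s(\tilde\nu)}\right|^2 .
\label{exact}
\eeq
This is exact for the system~(\ref{eom}), and it does not depend on
$\mphi$.

For large $\nu$, Stirling's formula gives
$|G_s(\nu)|\simeq2\pi(\nu/2)^{{\rm Re}\,s+1/2}e^{-\pi\nu/2}$. When
$C\gg\sqrt{1+\theta^2}$ the powers in~(\ref{exact}) cancel, and
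\beq
P\simeq\exp\left[-\frac{2\pi C}{3}
\left(1-\frac1{\sqrt{1+\theta^2}}\right)\right].
\label{P}
\eeq
The index $s$ has dropped out. All initial conditions of the modulus
are suppressed by the same factor, including oscillations of $\phi$
excited at the end of inflation.

Two limits provide checks. For $\theta\ll1$, Eq.~(\ref{freq}) describes
a gap $\theta\mphi$ crossed at the rate $C|\dot H|=3\mphi^2/(2C)$. The
Landau--Zener formula~\cite{LZ} then gives $e^{-\pi C\theta^2/3}$, in
agreement with~(\ref{P}). For $\theta\gg1$ the exponent tends to
Linde's value $2\pi C/3$~\cite{Linde}, although the modulus has no
enhanced coupling to the inflaton.

The coupling in~(\ref{V}) arises in supersymmetry from
\beq
W=\frac{\mphi}2\Big(\phi+\frac{\alpha X\chi}{\Mp}\Big)^2 .
\eeq
A shift of $\phi$ moves it to the K\"ahler potential, where it appears
as the Giudice--Masiero operator $\phi^\dagger X\chi/\Mp$~\cite{GM}
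together with a quartic term. For constant $X$, the $F$-term of $\chi$
multiplies $\mphi^2$ by $1+\theta^2$. This leaves~(\ref{exact})
unchanged for both the real and the imaginary parts of the fields. The
large Hubble mass comes from $K\supset-C^2|I|^2|\chi|^2/(3\Mp^2)$,
where $I$ is the inflaton. For $C=100$ the cutoff of this operator is
near the unification scale.

\section{Estimates}

We first find the range of masses allowed by the conversion, and then
compare it with what tachyonic resonance can achieve. Our reference
values are
\begin{align}
&\alpha=10\,,\quad X=\Mp\,,\quad C=100\,,\quad\phi_1=\Mp/2\,,\nonumber\\
&m_X=100\ \mbox{GeV},\quad m_{3/2}=1\ \mbox{TeV},\quad\kappa=1\,.
\label{ref}
\end{align}
The light mass is the one used in~\cite{Sh}, where $\alpha\gg1$ is also
required for the resonance. The decay $\phi\to X\chi$ has width
$\alpha^2\mphi^3/(16\pi\Mp^2)$, so the branching ratio into gravitinos
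is $B\leq\kappa^2/(18\alpha^2)<10^{-3}$. This alone is of little help.
A dominant modulus of mass $10^5$ GeV would still give
$m_{3/2}Y_{3/2}\sim10^{-7}$ GeV.

Let $T_R$ be the reheating temperature of the inflaton, $\rho$ the
total energy density and $n_\phi$ the number density of surviving
moduli. The later decays of $X$ and $\chi$ can only dilute them, so
\beq
m_{3/2}Y_{3/2}\lesssim\frac32B\,m_{3/2}T_R\,\frac{n_\phi}{\rho}\,.
\label{Y}
\eeq
Without mixing, and for small $c$, we have $\phi=\phi_1\sin z/z$. The
modulus then carries the energy fraction
$\Omega=3\phi_1^2/(8\Mp^2)\simeq0.09$. With mixing,
$n_\phi/\rho=\Omega P/\mphi$. For $T_R\leq\mphi$ the stronger limit
in~(\ref{BBN}) holds if
\beq
P<7\times10^{-14}\,.
\label{need}
\eeq
Equation~(\ref{P}) gives $P\sim10^{-82}$. The actual abundance is
therefore set by three effects which~(\ref{eom}) omits. We estimate
them in order of magnitude.

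The first is anharmonicity. The energy of the light mode is at most
$\Omega\rho$, because its particle number is conserved and
$\omega_-\leq\mphi$. Hence
\beq
\epsilon^2\equiv\frac{C^2\chi^2}{6\Mp^2}\lesssim\Omega\,.
\eeq
This is the expansion parameter of the enhanced K\"ahler operator. Thus
$\chi$ stays below its cutoff even though $\phi$ starts at a Planckian
distance. Near the crossing, $\phi/\Mp\simeq0.1$ is smaller still. The
backreaction on $X$ and on $H$ changes the exponent in~(\ref{P}) by a
relative amount of order $\Omega$.

More dangerous are the harmonics of the light mode. The $n$th has
relative amplitude $\epsilon^{n-1}$, and it excites the heavy mode
resonantly if $n=r\equiv\omega_+/\omega_-$. From~(\ref{freq}),
\beq
r+\frac1r=\frac{(1+\theta^2)\mphi^2+C^2H^2}{\mphi CH}
\geq2\sqrt{1+\theta^2}\,,
\eeq
so that
\beq
r\geq\theta+\sqrt{1+\theta^2}\,.
\eeq
For weak mixing the second harmonic passes through resonance, and the
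exponential suppression is lost. This is why we need large $\theta$.
For $\theta=10$ none of the first twenty harmonics is ever resonant,
and power counting gives
\beq
P_{\rm anh}\sim\epsilon^{2(r-1)}\lesssim\Omega^{19}\sim10^{-19}\,,
\label{anh}
\eeq
well below~(\ref{need}).

The second effect is the excitation of $\chi$ at the end of inflation,
since these quanta are later converted into moduli. Let $H_e$ and $X_e$
be the values of $H$ and $X$ at that time. We follow~\cite{NTY} and
treat the shift $\delta\chi$ of the minimum as sudden. It creates the
number density $CH_e\delta\chi^2/2$, with $\delta\chi$ limited
by~(\ref{chi1}). The oscillating inflaton may also modulate the squared
mass of $\chi$ by up to $C^2H^2$. This produces quanta at a rate of at
most $C^4H^4/(32\pi)$ per unit volume. (We take the inflaton mass above
$C^{4/3}H_e$, so that Bose enhancement is unimportant.) Together,
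\beq
\frac{n_\phi}{\rho}\lesssim\frac{\alpha^2X_e^2}{6C^3H_e\Mp^2}
+\frac{C^4H_e}{144\pi\Mp^2}\,.
\label{floor}
\eeq
For $H_e=10^{12}$ GeV, Eq.~(\ref{Y}) becomes
\beq
m_{3/2}Y_{3/2}\lesssim
\Big(2.5\times10^{-17}\frac{X_e^2}{\Mp^2}+6\times10^{-20}\Big)T_R\,.
\eeq
This restricts $T_R$ but not $\mphi$. For $X_e=\Mp$, the two limits
in~(\ref{BBN}) allow $T_R$ up to $400$ GeV and $4\times10^5$ GeV. At
such reheating temperatures the thermal masses $yT$ of the light fields
are negligible at the crossing.

The first term in~(\ref{floor}) has the same scaling as the residue of
Linde's mechanism in single-field inflation. It is $C^4/\alpha^2=10^6$
times smaller than that residue in multi-field inflation, if the
modulus minimum jumps there by $\Mp$~\cite{NTY}. Moreover, the $Z_2$
symmetry makes it vanish with $X_e$, and $X$ needs to reach $\Mp$ only
by the time of the crossing. For $X_e\lesssim0.05\Mp$ the modulus
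yields fewer gravitinos than ordinary thermal scattering, which gives
$Y_{3/2}\simeq2\times10^{-22}\,T_R/$GeV~\cite{KKM}.

The third effect is the motion of $X$, which begins at $H\sim m_X$. By
then the two levels must be well separated even at $\theta=0$, that is,
$Cm_X\ll\mphi$. Equation~(\ref{freq}) then shows that each zero of $X$
is a Landau--Zener passage with gap $\mphi$ and rate
$\mphi|\dot\theta|$, where $|\dot\theta|\lesssim\alpha m_X$. The
transition probability is
\beq
P_X\lesssim\exp\Big(-\frac{\pi\mphi}{2\alpha m_X}\Big).
\eeq
At this stage $r\geq\mphi/(CH)$ and
$\epsilon^2\lesssim\Omega\,CH/\mphi$. For $\mphi=10\,Cm_X$ we obtain
$P_X\lesssim e^{-157}$ and
$P_{\rm anh}\sim(\Omega/10)^9\sim10^{-18}$. Both satisfy~(\ref{need}),
and both fall as $\mphi$ grows. The allowed range is therefore
\beq
\mphi\gtrsim10\,Cm_X=10^5\ \mbox{GeV}\;\frac{C}{100}\;
\frac{m_X}{100\ \mbox{GeV}}\,.
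\label{bound}
\eeq
This is our principal conclusion. It lies three to four orders of
magnitude below the bound of~\cite{Sh} and covers the whole heavy
moduli range.

We now turn to tachyonic resonance alone. The potential of~\cite{Sh}
can be written as
\beq
\frac{\mphi^2}2\Big(\phi+\frac{\alpha\chi^2}{2\Mp}\Big)^2
+\frac{m_\chi^2}2\chi^2+\frac{\lambda'}4\chi^4 ,
\eeq
where $\lambda'=\lambda-\alpha^2\mphi^2/(2\Mp^2)>0$ and $\lambda$ is
the self-coupling of $\chi$. We treat the fields classically. The field
$\chi$ may be inhomogeneous, and it may interact in any way with other
fields, provided that these contribute nonnegative energy. For spatial
averages the Friedmann equation then gives
\beq
\tfrac14\lambda'\langle\chi^2\rangle^2\leq
\tfrac14\lambda'\langle\chi^4\rangle\leq3H^2\Mp^2\,.
\eeq
The force on the homogeneous modulus is
$F=-\alpha\mphi^2\langle\chi^2\rangle/(2\Mp)$, so that
$|F|\leq\alpha\mphi^2H\sqrt{3/\lambda'}$.

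Let $a$ be the scale factor and $\Phi$ the amplitude of the modulus. Up
to terms of relative order $H^2/\mphi^2$, the variable $a^{3/2}\phi$ is
a harmonic oscillator driven by $a^{3/2}F$. Therefore
$|d(a^{3/2}\Phi)/dt|\leq a^{3/2}|F|/\mphi$. Since
$\int a^{3/2}H\,dt\leq\frac23a^{3/2}$, we find
\beq
\Phi\geq\Phi_{\rm free}-\Phi_*\,,\qquad
\Phi_*=\frac{2\alpha\mphi}{\sqrt{3\lambda'}}\,,
\label{amp}
\eeq
where $\Phi_{\rm free}\propto a^{-3/2}$ is the amplitude without the
coupling. For a Higgs-like $\lambda$ we have $\Phi_*\ll\Mp$, and the
condensate stays intact until it has redshifted to $\Phi_*$. The same
ratio $\Phi_*/\Mp$ controls the simulations of~\cite{Amin}.

During this delay the modulus emits gravitinos at the
rate~(\ref{width}). As in~\cite{Sh}, let it dominate initially and let
all other energy be radiation, with $g_*$ degrees of freedom. Define
$E=\rho a^4$ and $N=n_{3/2}a^3$. However the energy is transferred,
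\beq
\dot E=H\rho_\phi a^4\,,\qquad
\dot N=2\Gamma_{3/2}\rho_\phi a^3/\mphi\,,
\eeq
and hence
\beq
\frac{dN}{dE}=\frac{2\sqrt3\,\Gamma_{3/2}\Mp}{\mphi(\rho E)^{1/4}}\,.
\eeq
We integrate from a time $t_1$ until the modulus has disappeared, using
$\rho\leq\rho_1$. We then divide by the final comoving entropy
$\frac43(\pi^2g_*/30)^{1/4}E_f^{3/4}$:
\beq
Y_{3/2}\geq\frac{2\sqrt3\,\Gamma_{3/2}\Mp}{\mphi}
\frac{1-(E_1/E_f)^{3/4}}{(\pi^2g_*\rho_1/30)^{1/4}}\,.
\eeq
Choose $t_1$ by $\Phi_{\rm free}=10\Phi_*$. The total density falls at
least as fast as $a^{-3}$, so $\rho_1\leq50\mphi^2\Phi_*^2$. With
$\xi=a/a_1$, Eq.~(\ref{amp}) implies
\beq
\frac{E_f-E_1}{E_1}\geq\int_1^{10^{2/3}}
\Big(1-\frac{\xi^{3/2}}{10}\Big)^2d\xi\simeq1.17\,.
\eeq
Thus $E_f>2E_1$, and for $g_*=229$ we obtain
\beq
Y_{3/2}\geq1.8\times10^{-4}\,
\frac{\kappa^2\lambda'^{1/4}}{\sqrt\alpha}\,\frac{\mphi}{\Mp}\,.
\label{nogo}
\eeq

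This bound grows with $\mphi$. For $\alpha=\kappa=1$, $\lambda'=0.1$
and $m_{3/2}=1$ TeV it reads
\beq
m_{3/2}Y_{3/2}\geq4\times10^{-12}\ \mbox{GeV}\;
\frac{\mphi}{10^8\ \mbox{GeV}}\,.
\eeq
The stronger limit in~(\ref{BBN}) is violated throughout the range
proposed in~\cite{Sh}, and the weaker one above $3\times10^8$ GeV. The
argument does not cover nearly flat directions of $\chi$, for which
$10\Phi_*$ exceeds the initial amplitude.

\section{Conclusions}

A trilinear coupling to a Higgs-like field cannot drain a modulus
quickly enough by resonance, since the force that such a field exerts
is limited by the available energy. The same type of coupling is very
efficient when it acts as a temporary linear mixing. For this case we
have obtained the surviving fraction~(\ref{exact}) in closed form, with
the expansion of space included and for arbitrary initial conditions of
the modulus. The resulting bound is $\mphi\gtrsim10^5$ GeV for light
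fields of mass $100$ GeV, and it scales linearly with that mass. It
requires neither a heavy gravitino nor a second period of inflation.

Equations~(\ref{exact}) and~(\ref{nogo}) are derived within the stated
models. The residues~(\ref{anh}) and~(\ref{floor}), and with them the
numerical factor in~(\ref{bound}), are order-of-magnitude estimates.
The scenario needs a Planckian value of $X$, a coupling $\alpha\sim10$,
an enhanced Hubble mass for $\chi$ and a limited reheating temperature.
We have not shown that $X$ and $\chi$ can be the Higgs doublets
themselves, whose large thermal masses would call for a separate
analysis.

\begin{thebibliography}{99}

\bibitem{moduli} G.~D.~Coughlan, W.~Fischler, E.~W.~Kolb, S.~Raby and
G.~G.~Ross, Phys.\ Lett.\ B {\bf 131}, 59 (1983); B.~de Carlos,
J.~A.~Casas, F.~Quevedo and E.~Roulet, Phys.\ Lett.\ B {\bf 318}, 447
(1993); T.~Banks, D.~B.~Kaplan and A.~E.~Nelson, Phys.\ Rev.\ D
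{\bf 49}, 779 (1994).

\bibitem{EHT} M.~Endo, K.~Hamaguchi and F.~Takahashi, Phys.\ Rev.\
Lett.\ {\bf 96}, 211301 (2006).

\bibitem{NY} S.~Nakamura and M.~Yamaguchi, Phys.\ Lett.\ B {\bf 638},
389 (2006).

\bibitem{DKMS} M.~Dine, R.~Kitano, A.~Morisse and Y.~Shirman, Phys.\
Rev.\ D {\bf 73}, 123518 (2006).

\bibitem{KKM} M.~Kawasaki, K.~Kohri and T.~Moroi, Phys.\ Rev.\ D
{\bf 71}, 083502 (2005). We use the range adopted in~\cite{Sh}.

\bibitem{BBD} H.~Baer, V.~Barger and R.~Wiley Deal, arXiv:2609.04412.

\bibitem{Sh} N.~Shuhmaher, JHEP {\bf 12}, 094 (2008), hep-ph/0703319.

\bibitem{SB} N.~Shuhmaher and R.~Brandenberger, Phys.\ Rev.\ D
{\bf 73}, 043519 (2006).

\bibitem{Giblin} J.~T.~Giblin, G.~Kane, E.~Nesbit, S.~Watson and
Y.~Zhao, Phys.\ Rev.\ D {\bf 96}, 043525 (2017).

\bibitem{Amin} M.~A.~Amin, J.~Fan, K.~D.~Lozanov and M.~Reece,
arXiv:1802.00444.

\bibitem{spillway} J.~Fan, K.~D.~Lozanov and Q.~Lu, arXiv:2101.11008.

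\bibitem{Bodeker} D.~B\"odeker, hep-ph/0605030; M.~Laine,
arXiv:1007.2590.

\bibitem{LS} D.~H.~Lyth and E.~D.~Stewart, Phys.\ Rev.\ D {\bf 53},
1784 (1996).

\bibitem{Linde} A.~D.~Linde, Phys.\ Rev.\ D {\bf 53}, 4129 (1996),
hep-th/9601083.

\bibitem{NTY} K.~Nakayama, F.~Takahashi and T.~T.~Yanagida,
arXiv:1109.2073.

\bibitem{HHN} D.~Hagihara, K.~Hamaguchi and K.~Nakayama,
arXiv:1811.05002.

\bibitem{axions} C.~T.~Hill and G.~G.~Ross, Nucl.\ Phys.\ B {\bf 311},
253 (1988); N.~Kitajima and F.~Takahashi, arXiv:1411.2011; {\it
Resonant Landau-Zener Conversion in Multi-Axion Systems},
arXiv:2507.06287.

\bibitem{conv} {\it Thermal History of Non-equilibrated Scalars},
arXiv:2507.21523, Sec.~4.4, and Ref.~[46] therein. For other effects of
mixing among moduli see K.~R.~Dienes, J.~Kost and B.~Thomas, Phys.\
Rev.\ D {\bf 93}, 043540 (2016).

\bibitem{DRT} M.~Dine, L.~Randall and S.~Thomas, Nucl.\ Phys.\ B
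{\bf 458}, 291 (1996).

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions},
Sec.~16.11.

\bibitem{LZ} C.~Zener, Proc.\ Roy.\ Soc.\ A {\bf 137}, 696 (1932). For
a level splitting $(\Delta^2+\beta^2t^2)^{1/2}$, with gap $\Delta$ and
rate $\beta$, the transition probability is
$\exp[-\pi\Delta^2/(2\beta)]$.

\bibitem{GM} G.~F.~Giudice and A.~Masiero, Phys.\ Lett.\ B {\bf 206},
480 (1988).

\end{thebibliography}

\end{document}
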